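# The non-integrability of strings on Sasaki–Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all local conserved currents and all local symmetries, of any order, of a classical string on a compact Sasaki–Einstein manifold that is not covered by the round sphere. There are none beyond those that come from isometries and worldsheet translations. The proof needs neither an explicit metric nor a string ansatz. It also shows that a Freund–Rubin background $AdS_5\times M$ has higher local currents on $M$ exactly when $M$ is locally isometric to $S^5$, $S^2\times S^3$ or $SU(3)/SO(3)$. For $L^{a,b,c}$ we further classify the wrapped strings by their winding numbers. The motion separates on a quadric cone of windings, and for all other windings it contains a Smale horseshoe at every sufficiently high energy.

## I. Prolegomena

Holography [1] pairs type IIB strings on $AdS_5\times M$, for a Sasaki–Einstein five-manifold $M$, with an $\mathcal N=1$ superconformal field theory. The best-known examples have explicit metrics: $T^{1,1}$ [2], $Y^{p,q}$ [3] and $L^{a,b,c}$ [4]. Most others are known only through existence theorems [5], and infinitely many of them live on the five-sphere itself [6].

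On the round sphere the string is integrable. It has a Lax connection [7] and a tower of local conserved currents of increasing order [8]. Other symmetric spaces have such towers too [9]. One would like to know whether any other Sasaki–Einstein manifold has this structure.

The evidence so far has been gathered family by family. Basu and Pando Zayas found chaos numerically for a wrapped string in $T^{1,1}$ [10], and applied the Kovacic algorithm to wrapped strings in $T^{p,q}$ and $Y^{p,q}$ [11]. Morisawa, Hasegawa, Koike and Ishihara identified the separable windings in $T^{p,q}$ and excluded extra integrals of degree at most two for the others [12]. Rigatos studied $L^{a,b,c}$ and suggested that non-integrability holds for Sasaki–Einstein five-manifolds in general [13]. Other $AdS$ backgrounds have been constrained by Wulff through factorised scattering [14]. There is also a topological obstruction, since geodesic flows on rationally hyperbolic manifolds have positive entropy [15], but it does not apply to $S^5$ or $S^2\times S^3$.

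Wrapped strings require a known metric and a suitable isometry, so they cannot decide the general question. Even for $L^{a,b,c}$ a gap remains. The fluctuation equation of [13] is the linearisation *inside* an invariant plane. Such an equation is solved by the velocity of the reference orbit, and hence by quadratures, so it gives no obstruction. We do not rely on it.

We prove three statements.

1. On a compact Sasaki–Einstein manifold of any dimension and non-constant curvature, the string has no higher local current and no higher symmetry (Theorem 1). This establishes the suggestion of [13], with integrability understood as the existence of higher local charges.
2. Among compact Einstein five-manifolds of positive scalar curvature, higher local currents exist precisely on the locally symmetric ones (Corollary).
3. In $L^{a,b,c}$ the wrapped string is Liouville integrable if one quadratic form in the winding numbers vanishes, and is chaotic at high energy otherwise (Theorem 2).

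The first two results use the symmetry approach to hyperbolic equations and its characteristic Lie algebras [16]. See [17] for an application of that approach to $O(N)$-invariant sigma models. The additional ingredient here is a Bochner-type integration by parts on the frame bundle. The third result uses Melnikov's method in the form of Holmes and Marsden [18], which was applied to strings in a brane-wave background in [19]. Its separable cases are analogous to the separable strings known in Kerr–NUT–(A)dS metrics [20].

Section II collects the geometry, Section III treats the full string equations, and Section IV treats wrapped strings.

## II. The geometry

### A. Einstein and Sasaki–Einstein manifolds

Let $(M,g)$ be compact and connected, of dimension $n$, with $\mathrm{Ric}=(n-1)g$. Our statements about currents are local, so we may pass to the universal cover, which is compact by Myers' theorem. The metric is real-analytic [21].

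We use the convention in which $R(a,b)c=\langle b,c\rangle a-\langle a,c\rangle b$ on the unit sphere. Let $P$ be the bundle of oriented orthonormal frames $(e_0,\dots,e_{n-1})$. For $n\ge3$ it is compact and connected, with finite fundamental group. Let $H_i$ be the vector field on $P$ that parallel transports the frame along $e_i$. The components $R_{iabc}=\langle R(e_i,e_a)e_b,e_c\rangle$ are functions on $P$. We need three standard facts.

**(G1)** The $H_i$ preserve the natural volume form of $P$. The contracted Bianchi identity and the Einstein condition give $\sum_iH_iR_{iabc}=0$.

**(G2)** The $H_i$ and their iterated brackets span the horizontal space together with the infinitesimal holonomy algebra. For an analytic metric the latter is the full holonomy algebra [22]. So if the holonomy is $SO(n)$, the $H_i$ are *bracket generating*: they and their brackets span $TP$ at every point.

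**(G3)** The average of $R_{iabc}$ over a fibre of $P$ is the curvature tensor of the unit sphere.

Every Sasaki manifold has restricted holonomy $SO(n)$. Indeed, its Reeb vector $\eta$ satisfies $R(a,\eta)b=\langle\eta,b\rangle a-\langle a,b\rangle\eta$ [5], and these rotations generate $\mathfrak{so}(n)$.

### B. The $L^{a,b,c}$ geometry

With $S=\sin^2\theta$, the metric of [4] is

$$
\begin{aligned}
ds^2={}&(d\zeta+r_1d\phi+r_2d\psi)^2+\rho^2\Big(\frac{dx^2}{4\Delta_x}+\frac{d\theta^2}{\Delta_\theta}\Big)+\frac{\Delta_x}{\rho^2}\Big(\frac S\alpha d\phi+\frac{1-S}\beta d\psi\Big)^2\\
&+\frac{\Delta_\theta S(1-S)}{\rho^2}\Big(\frac{\alpha-x}\alpha d\phi-\frac{\beta-x}\beta d\psi\Big)^2,
\end{aligned}\tag{1}
$$

where

$$
\begin{gathered}
r_1=\frac{(\alpha-x)S}{\alpha},\qquad r_2=\frac{(\beta-x)(1-S)}{\beta},\qquad \rho^2=\Delta_\theta-x,\\
\Delta_\theta=\alpha+(\beta-\alpha)S,\qquad \Delta_x=x(\alpha-x)(\beta-x)-\mu .
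\end{gathered}
$$

Let $x_1,x_2,x_3$ be the roots of $\Delta_x$. After exchanging $\alpha$ and $\beta$ if necessary,

$$0<x_1<x_2<\alpha\le\beta<x_3,\qquad x_1\le x\le x_2. \tag{2}$$

The case $\alpha=\beta$ gives $Y^{p,q}$.

The part of (1) along the three angles simplifies to

$$
d\zeta^2+2d\zeta(r_1d\phi+r_2d\psi)+r_1d\phi^2+r_2d\psi^2-\frac\mu{\rho^2}\Big(\frac S\alpha d\phi+\frac{1-S}\beta d\psi\Big)^2. \tag{3}
$$

The $\mu$-independent $d\phi\,d\psi$ terms cancel because $\rho^2+x-\Delta_\theta=0$. The $d\phi^2$ term follows from

$$(\alpha-x)S\rho^2+x(\beta-x)S+(\alpha-x)(1-S)\Delta_\theta=\alpha\rho^2,$$

and the $d\psi^2$ term follows by symmetry.

### C. The $AdS_5\times M$ geometry

There is no $B$-field, so in conformal gauge the motions in the two factors interact only through the Virasoro constraints. Let $X(\sigma^+,\sigma^-)$ be the motion in $M$, and put $u=\partial_+X$ and $v=\partial_-X$.

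Fix any solution in $AdS_5$ with negative stress tensor components $T_{\pm\pm}$, for example a string at the centre with $t\propto\sigma^++\sigma^-$. A reparametrisation of $\sigma^\pm$ makes these components constant. The remaining equations are then

$$\nabla_-u=\nabla_+v=0,\qquad |u|=|v|=1. \tag{4}$$

We allow our currents to depend explicitly on $\sigma^\pm$. Any local current of the full bosonic string therefore becomes a current of (4) once the $AdS_5$ solution is fixed. We study (4) for every $n$.

## III. String dynamics

### A. Local currents and symmetries

Let $\Pi$ be the orthogonal projection onto $u^\perp$, and define

$$w_1=\nabla_+u,\qquad w_{j+1}=\Pi\nabla_+w_j .$$

Define $\bar w_j\in v^\perp$ in the same way from $v$ and $\nabla_-$. On solutions, all derivatives of $X$ are functions of $X,u,v,w_j,\bar w_j$. These variables are independent, because the data for (4) are two arbitrary unit-speed curves on the light rays through a point.

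A *local function* is a smooth function, possibly tensor-valued, of $\sigma^\pm$ and finitely many of these variables. It need only be defined on an open set, which we shrink when convenient. No polynomial dependence is assumed. We write $D_\pm$ for the total covariant derivatives on solutions.

A *conserved current* is a pair of scalar local functions with

$$D_-A=D_+B. \tag{5}$$

It is *trivial* if $(A,B)=(D_+G,D_-G)$ for a local function $G$. This includes the currents that depend only on $\sigma^\pm$, such as those of the fixed $AdS_5$ motion. A Killing vector $K$ gives the *Noether current* $(\langle K,u\rangle,-\langle K,v\rangle)$.

A *symmetry* is a local vector $Y\in T_XM$ that solves the linearisation of (4):

$$D_-D_+Y=R(v,Y)u,\qquad \langle D_+Y,u\rangle=\langle D_-Y,v\rangle=0. \tag{6}$$

**Theorem 1.** *Let $M$ be a compact Einstein manifold of positive scalar curvature and dimension $n\ge4$, with restricted holonomy $SO(n)$ and non-constant sectional curvature. Then, near every point of its domain:*

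*(a) every conserved current is the sum of a trivial current and the Noether current of a local Killing vector;*

*(b) every symmetry equals $K+c_+u+c_-v$, with $K$ a local Killing vector and $c_\pm$ constant.*

*In particular, this holds for every compact Sasaki–Einstein manifold that is not covered by the round sphere.*

We assume these hypotheses until the end of Section III D.

We say that $F$ has *order* $\le k$ if it involves no $w_j$ with $j>k$. It may involve any number of the $\bar w_j$. Write $\delta_j=\partial/\partial w_j$ for $j\ge1$. Write $\delta_0$ for the covariant derivative with respect to $u$ along the unit sphere. We apply $\delta_0$ only to functions of order zero.

Two endomorphisms of $u^\perp$ will appear:

$$Ty=R(v,y)u,\qquad \Omega y=\Pi R(v,u)y .$$

The first Bianchi identity and the pair symmetry of $R$ give

$$T-T^{t}=\Omega. \tag{7}$$

Put $q_j=D_-w_j$. From $[\nabla_-,\nabla_+]=R(v,u)$ and (4),

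$$q_1=R(v,u)u,\qquad q_{j+1}=\Pi D_+q_j+\Omega w_j .$$

By induction, $q_j$ is linear in $v$, contains no $\bar w_l$, has order $\le j-1$, and satisfies

$$\delta_{j-1}q_j=T+j\,\Omega. \tag{8}$$

Consequently, if $F$ has order $\le k$, then so does $D_-F$, and the chain rule gives

$$D_+F=(\delta_kF)\,w_{k+1}+(\text{order}\le k),\qquad \delta_kD_-F=D_-\delta_kF. \tag{9}$$

### B. The characteristic vector fields

We will find that any higher current or symmetry forces $\Omega$ to be $D_-$ of a local function. This subsection shows that this is impossible.

Take components in a frame with $e_0=u$ that is parallel along $\sigma^-$. A function of $X,u,w_1,\dots,w_m$ then becomes a function on $P_m=P\times(\mathbb R^{n-1})^m$, and $D_-$ acts on it as $\sum_iv^iV_i$, where

$$V_i=H_i+\sum_{j=1}^m q_j^{(i)}\cdot\frac{\partial}{\partial w_j}.$$

A superscript $(i)$ means that $v$ is replaced by $e_i$. The fields $V_i$ are analytic, and on $P_m$ they commute with $\partial/\partial w_m$.

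**Lemma 1.** *Let $U_i$ be analytic, bracket generating vector fields on a connected manifold $N$, and let $g_i:N\to\mathbb R^r$ be analytic. Then either the fields $\hat U_i=U_i+g_i\cdot\partial_z$ are bracket generating on $N\times\mathbb R^r$, or there are a vector $c\neq0$ in $\mathbb R^r$ and a closed one-form $\gamma$ on $N$ with $\gamma(U_i)=c\cdot g_i$.*

*Proof.* Let $\mathcal D$ be the span of the $\hat U_i$ and their iterated brackets. It is invariant under translations of $z$. By analyticity it is also invariant under the flows of the $\hat U_i$ (Nagano's theorem [23]). By Chow's theorem any two points of $N$ are joined by integral curves of the $U_i$, so these flows and translations together act transitively.

Hence $\mathcal D$ is an involutive distribution of constant rank that projects onto $TN$. Its vertical part is a fixed subspace of $\mathbb R^r$, because the flows commute with translations. If this subspace is proper, choose $c\ne0$ orthogonal to it. There is then a unique one-form $\gamma$ on $N$ such that $c\cdot dz-\gamma$ annihilates $\mathcal D$. Involutivity gives $d\gamma=0$. ∎

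Call $h=(h_i)$ a *curvature form* if $h_i=\sum\Lambda^{abc}R_{iabc}$ with constant $\Lambda^{abc}$. The components of $q_1^{(i)}$, $T^{(i)}$ and $\Omega^{(i)}$ are curvature forms.

**Lemma 2.** *For every $m\ge0$:*

*(i) the $V_i$ are bracket generating on $P_m$;*

*(ii) if $f$ is smooth on a connected open subset of $P_m$ and $V_if=h_i$ is a curvature form, then $f=c\cdot w_1+c_0$ with $c,c_0$ constant, and $h_i=c\cdot q_1^{(i)}$ on all of $P$. If $m=0$, then $c=0$.*

*Proof.* We use induction on $m$.

*The case $m=0$.* Statement (i) is (G2). For (ii), the fields $H_i+h_i\partial_z$ are tangent to the graph of $f$, so they are not bracket generating. Lemma 1 gives a closed one-form $\gamma$ on $P$ with $\gamma(H_i)=h_i$. Since $\pi_1(P)$ is finite, $\gamma=d\Phi$ for a function $\Phi$ on all of $P$. By (G1),

$$\int_P\sum_ih_i^2=\int_P\sum_ih_i\,H_i\Phi=-\int_P\Phi\sum_iH_ih_i=0. \tag{10}$$

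So $h=0$, and $f$ is constant by (i).

*An auxiliary claim.* Let $m\ge2$ and assume the lemma for $m-1$. We claim that if $h$ is a curvature form and a function $\chi$ on an open subset of $P_{m-1}$ satisfies

$$V_i\chi=c\cdot q_m^{(i)}-h_i, \tag{11}$$

then the constant vector $c$ vanishes. Differentiating (11) with respect to $w_{m-1}$ and using (8) gives

$$V_i(\delta_{m-1}\chi)=c\cdot(T^{(i)}+m\Omega^{(i)}).$$

By (ii) for $m-1$, each component of the right-hand side has the form $c'\cdot q_1^{(i)}$. Now set $i=0$. Both $q_1^{(0)}$ and $\Omega^{(0)}$ vanish, since $R(u,u)=0$. Thus $c\cdot T^{(0)}=0$ on $P$. By (G3) the fibre average of $T^{(0)}$ is minus the identity, so $c=0$.

*Statement (i) for $m\ge1$.* Apply Lemma 1 with $N=P_{m-1}$ and $g_i=q_m^{(i)}$. If (i) fails, then locally $V_i\chi=c\cdot q_m^{(i)}$ for some $\chi$ and some $c\neq0$. For $m\ge2$ this contradicts the claim. For $m=1$, the case $m=0$ gives $c\cdot q_1^{(i)}=0$ on $P$. The fibre average of $q_1^{(i)}$ is $\Pi e_i$, so $c=0$, again a contradiction.

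*Statement (ii) for $m\ge1$.* The derivative $\delta_mf$ is annihilated by all the $V_i$, so by (i) it is a constant $c$. Locally $f=c\cdot w_m-\chi$, where $\chi$ is a function on $P_{m-1}$ that obeys (11). For $m\ge2$ the claim gives $c=0$, and the induction hypothesis applies to $f$. For $m=1$ the right-hand side of (11) is itself a curvature form, so $\chi$ is constant. The resulting formula for $h_i$ extends to all of $P$ by analyticity. ∎

**Proposition.** *Let $F$ be a local endomorphism of $u^\perp$ with $D_-F=\lambda(\sigma^+)\,\Omega$. Then $\lambda=0$ and $F=f(\sigma^+)\,\mathbb 1$.*

*Proof.* Put $\bar w_0=v$. If $\bar w_l$ were the highest barred variable in $F$, then $D_-F$ would depend on $\bar w_{l+1}$, while $\Omega$ does not. So $F$ involves neither $v$ nor any $\bar w_l$. The equation becomes

$$\frac{\partial F}{\partial\sigma^-}+\sum_iv^i\big(V_iF-\lambda\Omega^{(i)}\big)=0 .$$

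The functions $1,v^0,\dots,v^{n-1}$ are linearly independent on any open subset of the sphere. Hence $F$ is independent of $\sigma^-$, and $V_iF=\lambda\Omega^{(i)}$.

Fix $\sigma^+$ and apply Lemma 2 to each matrix element. We get $F=c(w_1)+c_0$, with a constant linear map $c$ and a constant matrix $c_0$, and

$$\lambda\,\Omega^{(i)}=c\big(q_1^{(i)}\big)\quad\text{on }P.$$

By (G3), $\Omega^{(i)}$ averages to zero and $q_1^{(i)}$ averages to $\Pi e_i$. So $c=0$ and $\lambda\Omega=0$. The endomorphism $F$ has the same matrix $c_0$ in all frames with $e_0=u$. It therefore commutes with $SO(n-1)$, and it is scalar because $n\ge4$.

Suppose $\lambda\neq0$. Then $\Omega$ vanishes identically. Taking $v=y$ in $\langle\Omega y,z\rangle=0$ gives $\langle R(u,y)y,z\rangle=0$ for all orthonormal $u,y,z$. The operator $R(\cdot,y)y$ is then diagonal in every orthonormal basis of $y^\perp$, so it is scalar. Its trace is $n-1$, so it is the identity. Thus $M$ has constant curvature, contrary to hypothesis. ∎

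### C. Conserved currents

We now prove Theorem 1(a).

*Lowering the order.* Let $A$ have order $\le k$, with $k\ge1$. By (5) and (9), $B$ has order $\le k-1$. Applying $\delta_k$ twice to (5) gives $D_-\delta_k^2A=0$. By the Proposition,

$$A=\tfrac12\lambda(\sigma^+)|w_k|^2+\langle b,w_k\rangle+A',$$

where $b\in u^\perp$ and $A'$ have order $\le k-1$. The coefficient of $w_k$ in (5) reads

$$D_-b+\lambda q_k=\delta_{k-1}B .$$

Apply $\delta_{k-1}$ and subtract the transpose. The Hessian of $B$ drops out. With $C=\delta_{k-1}b-(\delta_{k-1}b)^t$, equations (7) and (8) give

$$D_-C=-(2k+1)\,\lambda\,\Omega. \tag{12}$$

By the Proposition, $\lambda=0$ and $C$ is scalar. Since $C$ is antisymmetric, it vanishes. The Poincaré lemma then gives $b=\delta_{k-1}G$ for some $G$ of order $\le k-1$. Subtracting the trivial current of $G$ lowers the order of $A$.

After finitely many steps $A$ has order zero. By (5) and (9), $B$ then involves neither $u$ nor any $w_j$. Now repeat the argument with $+$ and $-$ exchanged. The new functions $G$ are primitives of derivatives of $B$, so they can be chosen independent of $u$ and the $w_j$. They therefore leave $A$ of order zero. We arrive at

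$$A=A(\sigma^\pm,X,u),\qquad B=B(\sigma^\pm,X,v).$$

*The remaining currents.* Now $D_+B$ is affine in $u$, so its Hessian on the sphere is pure trace. Hence $D_-$ annihilates the trace-free part of $\delta_0^2A$, and that part vanishes by the Proposition. On a sphere of dimension at least two, a function with pure-trace Hessian is affine. The same reasoning applies to $B$, so we may write

$$A=A_0+\langle N+K,u\rangle,\qquad B=B_0+\langle N-K,v\rangle,$$

with coefficients that depend on $\sigma^\pm$ and $X$.

The part of (5) that is bilinear in $u$ and $v$ says that $N$ is a closed one-form on $M$ and that $K$ is a Killing vector. We remove $N$ by subtracting the trivial current of a local potential. The rest of (5) is

$$\frac{\partial K}{\partial\sigma^+}=-\nabla A_0,\qquad \frac{\partial K}{\partial\sigma^-}=\nabla B_0,\qquad \frac{\partial A_0}{\partial\sigma^-}=\frac{\partial B_0}{\partial\sigma^+}.$$

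A Killing vector that is a gradient is parallel, and so it vanishes when $\mathrm{Ric}>0$. Thus $K$ is independent of $\sigma^\pm$. The pair $(A_0,B_0)$ depends only on $\sigma^\pm$ and is trivial. ∎

### D. Symmetries

We next prove Theorem 1(b). Let $Y$ have order $\le m$, and put $Z=D_+Y$, which lies in $u^\perp$ by (6). By (9), $\delta_{m+1}Z=\delta_mY$, and this is an endomorphism of $u^\perp$. Applying $\delta_{m+1}$ to $D_-Z=R(v,Y)u$ shows that $D_-$ annihilates it. So $\delta_mY=\lambda(\sigma^+)\mathbb 1$.

If $m\ge1$, apply $\delta_m$ to the same equation. By (8),

$$D_-(\delta_mZ)+\lambda\big(T+(m+1)\Omega\big)=\lambda T .$$

The Proposition gives $\lambda=0$, so $Y$ has order $\le m-1$. We descend to $m=0$, where $\delta_0Y=\lambda(\sigma^+)\mathbb 1$. Treating the barred variables in the same way gives

$$Y=\lambda(\sigma^+)u+\bar\lambda(\sigma^-)v+K(\sigma^\pm,X).$$

The first constraint in (6) now reads

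$$\lambda'+\langle\partial K/\partial\sigma^+,u\rangle+\langle\nabla_uK,u\rangle=0 .$$

This is polynomial in $u$, so it holds on the whole unit sphere. Its odd and even parts give $\partial K/\partial\sigma^+=0$ and $\mathcal L_Kg=-2\lambda'g$. A homothety preserves $\mathrm{Ric}=(n-1)g$, so $\lambda'=0$ and $K$ is Killing. The second constraint likewise gives $\partial K/\partial\sigma^-=0$ and $\bar\lambda'=0$. ∎

### E. The backgrounds with higher currents

Call a conserved current *higher* if it is not locally the sum of a Noether current and a trivial one.

**Corollary.** *Let $M$ be a compact Einstein manifold of positive scalar curvature. Assume that $n=5$, or that $n$ is odd and $M$ is locally irreducible. Then (4) has a higher conserved current if and only if $M$ is locally symmetric. For $n=5$ this means that the universal cover is the round $S^5$, the Riemannian product $S^2\times S^3$, or $SU(3)/SO(3)$.*

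*Proof.* Suppose $M$ is not locally symmetric. Einstein manifolds of dimension two or three have constant curvature, so $n\ge5$. If $n=5$, then $M$ is locally irreducible, since its de Rham factors would otherwise have dimensions two and three. In odd dimensions Berger's list of holonomy groups contains only $SO(n)$ and $G_2$, and $G_2$ metrics are Ricci-flat [21]. So Theorem 1 applies.

Conversely, on the unit sphere $q_1=\Pi v$. This gives Pohlmeyer's current [8]

$$(A,B)=\big(|w_1|^2,\;2\langle u,v\rangle\big).$$

Every other odd-dimensional, simply connected compact symmetric space has rank at least two. It therefore has a holonomy-invariant polynomial $I(u)$ that is not constant on the unit sphere. As in [9], $D_-I=0$, so $((D_+^kI)^2,0)$ is conserved for every $k\ge1$.

In both cases $A$ is quadratic in its highest variable $w_k$. By (9), the sum of a Noether current and a trivial current is affine in that variable. These currents are therefore higher. ∎

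## IV. Wrapped strings in $L^{a,b,c}$

### A. The reduced system

Place the string at the centre of $AdS_5$ and take

$$t=E\tau,\qquad x=x(\tau),\qquad\theta=\theta(\tau),\qquad(\zeta,\phi,\psi)=(k_0,k_1,k_2)\,\sigma, \tag{13}$$

with any winding numbers for which the string closes. The equations for the three angles and the off-diagonal Virasoro constraint hold identically.

The embedding of [13] has $k_0=0$. It also allows a constant $\dot\zeta$, but the off-diagonal constraint forces $\dot\zeta=0$ unless $k_1r_1+k_2r_2$ vanishes throughout the motion.

Define

$$\nu_1=\frac{k_1(k_1+2k_0)}\alpha,\qquad\nu_2=\frac{k_2(k_2+2k_0)}\beta,\qquad Q=\nu_1-\nu_2. \tag{14}$$

By (3), the squared length of the winding vector is

$$U=k_0^2+\nu_1(\alpha-x)S+\nu_2(\beta-x)(1-S)-\frac\mu{\rho^2}\Big(\frac{k_1S}\alpha+\frac{k_2(1-S)}\beta\Big)^2 .$$

The two middle terms equal $Q(\alpha-x)S+\nu_2(\alpha+\beta-\Delta_\theta-x)$. Therefore

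$$\rho^2U=f_1(x)+f_2(\theta)+Q\,\rho^2(\alpha-x)S, \tag{15}$$

where $f_1=\nu_2x^2-[k_0^2+\nu_2(\alpha+\beta)]x$. We will not need the form of $f_2$.

Introduce $\xi$ by $(dx/d\xi)^2=4\Delta_x$, so that $x(\xi)$ is analytic and periodic. At each edge of the $(x,\theta)$ rectangle a circle collapses. Continuing $\xi$ or $\theta$ past the edge describes smooth passage through the origin of the normal plane, with the collapsing angle shifted by $\pi$. Up to a finite cover, (13) is thus an analytic system on the $(\xi,\theta)$ torus:

$$\mathcal H=\frac{\pi_\xi^2+\Delta_\theta\pi_\theta^2}{2\rho^2}+\frac U2=\frac{E^2}2. \tag{16}$$

The last equality is the diagonal Virasoro constraint.

**Theorem 2.** *Assume (2).*

*(a) If $Q=0$, the system (16) is Liouville integrable.*

*(b) If $Q\neq0$, there is an $E_0$ such that every level $E>E_0$ contains a hyperbolic periodic orbit with a transverse homoclinic orbit. On each such level the flow has a horseshoe and positive topological entropy, and it has no non-constant real-analytic first integral.*

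### B. Separable windings and point-like strings

Put $\epsilon=E^{-2}$ and $p=\pi/E$, and change time by $ds=E\,d\tau/\rho^2$. The level (16) becomes the zero level of

$$\mathcal F+\mathcal G+\frac\epsilon2\rho^2U,\qquad \mathcal F=\tfrac12(p_\xi^2+x),\qquad\mathcal G=\tfrac12\Delta_\theta(p_\theta^2-1). \tag{17}$$

If $Q=0$, then (15) shows that (17) separates. In the original variables the second integral is $\pi_\xi^2+2x\mathcal H+f_1(x)$. This proves (a).

The cone $Q=0$ contains the point-like string. For $k_0=0$ it is given by $k_1^2/\alpha=k_2^2/\beta$. For $Y^{p,q}$ it degenerates into the two planes $k_1=k_2$ and $k_1+k_2+2k_0=0$.

### C. The horseshoe

We use the following criterion [18]. Consider a Hamiltonian $\mathcal F+\mathcal G+\epsilon\mathcal H_1$, where $\mathcal F$ and $\mathcal G$ depend on different canonical pairs. Suppose that $\mathcal F$ has an orbit homoclinic to a saddle, and that $\mathcal G$ has a non-constant periodic orbit at the complementary energy. Let

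$$\mathcal M(s_0)=\int_{-\infty}^{\infty}\{\mathcal F,\mathcal H_1\}\,ds,$$

evaluated on these two orbits with relative phase $s_0$. If $\mathcal M$ has a simple zero, then for all small $\epsilon>0$ the energy level contains a hyperbolic periodic orbit with a transverse homoclinic orbit.

The other assertions of (b) then follow from the Smale–Birkhoff theorem and from Moser's theorem that a transverse homoclinic orbit excludes analytic integrals [24]. For large $E$ the level is compact and connected, and the change of time does not affect these assertions.

*The unperturbed orbits.* The function $x(\xi)$ has a non-degenerate maximum $x_2$, which is a saddle of $\mathcal F$. Put $z=x_2-x$, $d_1=x_2-x_1$ and $d_3=x_3-x_2$. On the separatrix $p_\xi^2=z$, so

$$z'^2=4z^2(d_1-z)(d_3+z),$$

where a prime denotes $d/ds$. The solution is

$$z(s)=\frac{2d_1d_3}{(d_1+d_3)(\cosh\omega s-\cos\varphi)},\qquad\omega=2\sqrt{d_1d_3},\qquad\cos\varphi=\frac{d_1-d_3}{d_1+d_3}, \tag{18}$$

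with $0<\varphi<\pi$.

The complementary level $\mathcal G=-x_2/2$ contains the rotation $\theta'=\sqrt{\Delta_\theta(\Delta_\theta-x_2)}>0$. Choose $\theta(0)=0$. Then $S(s)$ is even, has some period $\ell$, and satisfies $S'>0$ on $(0,\ell/2)$.

*The Melnikov function.* Up to a function of $\theta$ alone,

$$\rho^2(\alpha-x)S=zW+z^2S,\qquad W=2(\alpha-x_2)S+(\beta-\alpha)S^2 .$$

By (2), $W(s)$ is also even, with $W'>0$ on $(0,\ell/2)$. The terms $f_1$ and $f_2$ do not contribute to $\mathcal M$, so

$$\mathcal M(s_0)=-\frac Q2\int_{-\infty}^\infty\Big[z'(s)\,W(s+s_0)+(z^2)'(s)\,S(s+s_0)\Big]ds .$$

By parity, $\mathcal M(0)=0$. Define the periodic sums $\Sigma_r(s)=\sum_{j\in\mathbb Z}z(s+j\ell)^r$ for $r=1,2$. Then

$$\mathcal M'(0)=-Q\int_0^{\ell/2}\big(\Sigma_1'W'+\Sigma_2'S'\big)\,ds. \tag{19}$$

It remains to show that $\Sigma_1$ and $\Sigma_2$ decrease strictly on $(0,\ell/2)$. The product formula

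$$\cosh\omega s-\cos\varphi=(1-\cos\varphi)\prod_{j\in\mathbb Z}\Big(1+\frac{\omega^2s^2}{(\varphi+2\pi j)^2}\Big)$$

shows that $z$ and $z^2$ are completely monotone functions of $s^2$. They vanish at infinity, so by Bernstein's theorem each is a positive mixture of Gaussians $e^{-\kappa s^2}$ with $\kappa>0$.

By Poisson summation and Jacobi's triple product, the $\ell$-periodic sum of such a Gaussian is a positive multiple of

$$\prod_{l\ge1}\Big(1+2q^{2l-1}\cos\frac{2\pi s}\ell+q^{4l-2}\Big),\qquad q=e^{-\pi^2/(\kappa\ell^2)} .$$

Every factor is positive and strictly decreasing on $(0,\ell/2)$. Hence so are $\Sigma_1$ and $\Sigma_2$.

The integral in (19) is therefore strictly negative, and $s_0=0$ is a simple zero whenever $Q\neq0$. This proves (b). ∎

## V. Epilogue

Every higher local current or symmetry of the string would make the curvature term $\Omega$ a total $D_-$ derivative. On a compact positive Einstein manifold with holonomy $SO(n)$, the identity (10) allows this only for constant curvature. The round sphere and its quotients are thus the only Sasaki–Einstein backgrounds with higher local charges, whether or not the metric is known explicitly. Some condition on the curvature is to be expected in such a statement, since the squashed three-sphere has a Lax pair without being symmetric [25].

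For $L^{a,b,c}$ and $Y^{p,q}$ we have also proved that chaos occurs, and found exactly which windings in (13) avoid it.

Our results concern the classical bosonic string, and their consequences for the gauge theories rest on the duality. Theorem 1 does not address non-local charges, and it leaves room for integrable subsectors such as the cone $Q=0$. Theorem 2 gives no value for the threshold $E_0$. We do not know whether horseshoes exist on every non-round Sasaki–Einstein manifold.
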